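\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal A} \def\B{\mathcal B} \def\C{\mathcal C} \def\D{\mathcal D}
\def\E{\mathcal E} \def\K{\mathcal K} \def\M{\mathcal M} \def\N{\mathcal N}
\def\cS{\mathcal S} \def\T{\mathcal T} \def\X{\mathcal X} \def\Z{\mathcal Z}
\def\Ae{\mathcal A^{\mathrm e}}
\def\Rex{\mathcal Rex} \def\Bal{\mathcal Rex^{\mathrm{bal}}}
\def\Hom{\mathrm{Hom}} \def\id{\mathrm{id}} \def\ev{\mathrm{ev}}
\def\coker{\operatorname{coker}} \def\vect{\mathrm{vect}}
\def\one{\mathbf 1} \def\ra{\mathrm{r.a.}} \def\eps{\varepsilon}
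\def\act{\triangleright} \def\ract{\triangleleft} \def\bt{\boxtimes}

\begin{document}

\begin{center}
{\bf\Large Module Eilenberg-Watts calculus without rigidity}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 2em
\noindent{\sc Abstract}\\[3pt]
For a bimodule category over a finite tensor category, balanced functors are the same as
functors on a twisted center. We determine all finite monoidal categories $\A$, with right exact
tensor product and no duals assumed, for which such a description exists. They are those whose unit
is, in the Drinfeld center, a quotient of the product of a central object of $\A\bt\A$. For these
categories we obtain the module Eilenberg-Watts equivalences by explicit formulas. When the tensor
product is exact, we show that the mere existence of relative Deligne products of finite modules
forces rigidity. For monoidal categories with enough compact projectives the same criterion
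characterizes 2-dualizability, and gives a converse to a theorem of Brochier, Jordan and Snyder.

\section{Introduction}

The theorem of Eilenberg and Watts describes right exact functors between categories of modules
in terms of bimodules. For finite linear categories $\M$ and $\X$ it can be stated without choosing
algebras \cite{Sh,FSS1}, as a pair of quasi-inverse equivalences
\begin{equation}\label{eq:EW}
\begin{array}{ll}
\Phi\colon\ \overline\M\bt\X\to\Rex(\M,\X)\,, & \overline m\bt x\mapsto \Hom(-,m)^*\otimes x\,,\\[4pt]
\Psi\colon\ \Rex(\M,\X)\to\overline\M\bt\X\,, & F\mapsto \int_{m\in\M}\overline m\bt F(m)\,.
\end{array}
\end{equation}
Here $\overline\M$ is the opposite category and $\Rex$ stands for right exact functors.
Fuchs, Schaumann and Schweigert \cite[Thm.\,6.4, Rem.\,6.7]{FSS2} lifted these equivalences to the
case that $\M$ is a bimodule over a finite tensor category $\A$. They identify balanced functors
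$\M\to\X$ with functors on a twisted center of $\M$, and they compare (co)ends over the twisted
center with (co)ends over $\M$. Their theorem includes the existence of relative Deligne products
of finite $\A$-modules \cite{ENO,DSPS}. Both the twist and the comonad that is used in the proof
are built from the duals of $\A$.

Many finite monoidal categories lack duals, for instance modules over a bialgebra without antipode
or bimodules over a non-semisimple algebra. The weakest sufficient condition for results of
this kind that we know of is due to Brochier, Jordan and Snyder \cite{BJS}. They call a monoidal
category with enough compact projectives \emph{cp-rigid} if these have left and right duals. They
prove that such a category is 2-dualizable in the Morita 3-category, so that its categorical traces
are twisted centers. Finite cp-rigid categories and their Morita theory are studied by D\'ecoppet and
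Stroi\'nski \cite{DS} under the name of pre-multitensor categories. Less is known about necessary
conditions. Freed and Teleman \cite[Thm.\,B]{FT} obtain duals from 3-dualizability together with a
dualizability assumption on the regular module. In \cite[Sect.\,1.4]{BJS} the authors ask for
conditions that are both necessary and sufficient, and note that they know of no common
generalization of rigidity and separability.

\medskip

In this paper we find the exact range of the module Eilenberg-Watts calculus among all finite
monoidal categories. Let $\mu\colon\A\bt\A\to\A$ be the tensor product. An \emph{averaging pair}
consists of an object $\omega$ in the center of the bimodule $\A\bt\A$ and an epimorphism
\begin{equation}
\eps\colon\ \mu(\omega)\to\one
\end{equation}
in the Drinfeld center of $\A$. This is the notion of a separability element, with the equation
$\mu(\omega)=1$ weakened to an epimorphism. Every cp-rigid category has an averaging pair, and so do
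categories that are not cp-rigid (Example \ref{exa}).

Our main result is Theorem \ref{thm:main}. It states that balanced functors are functors on a
twisted center, for some twist, if and only if $\A$ has an averaging pair. In that case there is a
canonical twist, and the equivalences and the formulas for ends of \cite{FSS2} continue to hold,
with a non-unital monad taking the place of the central one.

For two large classes of categories we prove a stronger converse, in which twisted centers are not
mentioned. According to Theorem \ref{thm:rigid}, if the tensor product of $\A$ is exact, then relative
Deligne products of finite $\A$-modules exist only if $\A$ is rigid. If instead tensor products of
projectives are projective, then they exist only if $\A$ is cp-rigid. The reason is
Proposition \ref{prop:adj}, which produces adjoints from the sole assumption that categories of
module functors are abelian. We also show that a category with an averaging pair and an exact
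faithful action is Morita equivalent to a cp-rigid one (Proposition \ref{prop:morita}). Finally,
Theorem \ref{thm:inf} drops finiteness and answers the question of \cite{BJS} on 2-dualizability
for categories with enough compact projectives. Two questions that we leave open are stated in
Remark \ref{rem:open}.

\medskip

We work over an arbitrary field $\Bbbk$, and all categories and functors are $\Bbbk$-linear. A
\emph{finite category} is one equivalent to the finite-dimensional modules over a finite-dimensional
algebra. A \emph{finite monoidal category} is a finite category with a tensor product that is right
exact in each variable; its unit need not be simple. The action on a \emph{finite module} is
likewise right exact in each variable. Left exact versions of all results follow by passing to
opposite categories.

Module functors are right exact and have invertible constraints. They form a category
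$\Rex_\A(\N,\M)$. This category need not be abelian, but it has cokernels, which are computed
objectwise and are preserved by composition in either variable. In particular its idempotents split,
and its epimorphisms are the objectwise ones. For a finite left module $\N$, the category
$\N^*:=\Rex(\N,\vect)\simeq\overline\N$ is a finite right module via
$(\varphi\ract a)(n)=\varphi(a\act n)$. One has $\N^{**}\simeq\N$, and transposition is an
equivalence
\begin{equation}\label{eq:transp}
\Rex_\A(\N,\M)\simeq\Rex_\A(\M^*,\N^*)\,,\qquad F\mapsto F^*=(-)\circ F\,,
\end{equation}
that reverses the order of composition. Since exactness in $\N^*$ can be tested on projective objects
of $\N$, the functor $F^*$ is exact whenever $F$ preserves projectives.

\section{Coverings and firm modules}

In this section all categories are additive and have cokernels, and a functor is called right exact
if it preserves cokernels. We need a substitute for the monadicity theorem in which no adjunction
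is given.

\begin{defn}
A \emph{covering} of $\C$ by $\D$ consists of right exact functors $U\colon\C\to\D$ and
$V\colon\D\to\C$ and a natural transformation $\eps\colon z:=VU\to\id_\C$ such that, for every
$c\in\C$, the morphism $\eps_c$ is a cokernel of
\begin{equation}\label{eq:cov}
\eps_{zc}-z(\eps_c)\colon\ zzc\to zc\,.
\end{equation}
\end{defn}

If $\C$ is abelian, it suffices that $\eps$ is an epimorphism. Indeed, \eqref{eq:cov} is killed by
$\eps_c$. If $\iota\colon K\to zc$ is the kernel of $\eps_c$, then the composite of $z(\iota)$ with
\eqref{eq:cov} is $\iota\circ\eps_K$, whose image is all of $K$.

Given a covering, the endofunctor $e:=UV$ of $\D$ has the associative multiplication
$m:=U\eps V$, which is an epimorphism. An \emph{$e$-module} is an object $d$ with a morphism
$a\colon ed\to d$ such that $a\circ m_d=a\circ e(a)$. It is \emph{firm} if $a$ is a cokernel of
$m_d-e(a)$. We write $\D^e$ for the category of all $e$-modules. Firm modules over rings are due to
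Quillen \cite{Qu}, whose description of them as a quotient category is the model for part (ii)
below; for monads see \cite{BG}.

\begin{prop}\label{prop:firm}
Let $(U,V,\eps)$ be a covering of $\C$ by $\D$.\\[2pt]
(i) The functor $R\colon c\mapsto(Uc,U\eps_c)$ is an equivalence from $\C$ to the category of firm
$e$-modules. A quasi-inverse is
\begin{equation}\label{eq:L}
L(d,a)=\coker\big(\eps_{Vd}-V(a)\colon\ Ved\to Vd\big)\,.
\end{equation}
(ii) If $\D$ is abelian, then so is $\C$. If $\D$ is finite, then so is $\C$.\\[2pt]
(iii) Let $(U',V',\eps')$ be a covering of $\C'$ by $\D'$. Let $H\colon\C\to\C'$ and
$H_0\colon\D\to\D'$ be functors with isomorphisms $H_0U\cong U'H$ and $HV\cong V'H_0$ under which
$H\eps$ corresponds to $\eps'H$. If $H_0$ is an equivalence, then so is $H$.
\end{prop}

\begin{proof}
(i) Formula \eqref{eq:L} defines a right exact functor $L\colon\D^e\to\C$. By the definition of a
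covering, $\eps$ induces an isomorphism $\lambda\colon LR\to\id_\C$. For an $e$-module $(d,a)$, the
object $RLd$ is the cokernel $\pi\colon ed\to RLd$ of $m_d-e(a)$. Hence $a=\theta_d\circ\pi$ for a
unique morphism $\theta_d\colon RLd\to d$, and $d$ is firm if and only if $\theta_d$ is invertible.
By naturality of $\eps$, the action on $RLd$ composed with the epimorphism $e(\pi)$ equals
$\pi\circ m_d=\pi\circ e(a)$. Thus
\begin{equation}\label{eq:action}
\text{the action on $RLd$ is }\ \pi\circ e(\theta_d)\,,
\end{equation}
and $\theta$ is a natural morphism of $e$-modules. We have $\theta_{Rc}=R(\lambda_c)$, as both are
induced by $U\eps_c$. So $Rc$ is firm, and $\lambda$ and $\theta$ exhibit the equivalence.

(ii) The category $\D^e$ consists of the modules over the right exact unital monad $\id\oplus e$.
It is therefore abelian, and it is finite if $\D$ is. Let $\D^e_0$ be the full subcategory of modules
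with zero action. It is closed under subquotients. It is also closed under extensions: an extension
of two such modules satisfies $a\circ m_d=a\circ e(a)=0$, and $m_d$ is an epimorphism. The cokernel
of $\theta_d$ lies in $\D^e_0$, and by \eqref{eq:action} so does its kernel. Thus $\theta$ becomes
invertible in the Serre quotient $\D^e/\D^e_0$.

Next we show that $L$ descends to this quotient. It kills $\D^e_0$ because $\eps$ is an epimorphism,
so it inverts epimorphisms with kernel in $\D^e_0$. Let $i\colon d'\to d$ be a monomorphism with
cokernel in $\D^e_0$. Then $\theta_d=i\circ\theta'$ for some $\theta'\colon RLd\to d'$, and
$\theta'\circ RL(i)=\theta_{d'}$. For every module $d$ we have $L(\theta_d)=\lambda_{Ld}$, since these
morphisms are induced by $V(a)$ and by $\eps_{Vd}$, respectively. Applying $L$ to the two equations
shows that $L(i)$ is a split epimorphism and that $LRL(i)\cong L(i)$ is a split monomorphism. So $L(i)$
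is invertible. It follows that $R$ and $L$ induce an equivalence $\C\simeq\D^e/\D^e_0$. A Serre
quotient of a finite category is finite.

(iii) The given isomorphisms yield an isomorphism $H_0e\cong e'H_0$ that respects the multiplications.
Hence $H_0$ induces an equivalence between the categories of firm modules, and its composite with $R$
is isomorphic to $R'H$. Now use (i).
\end{proof}

Let $\N$ and $\N'$ be finite modules over a finite monoidal category. We say that $\N$ is
\emph{covered by} $\N'$ if there are module functors $w\colon\N\to\N'$ and $p\colon\N'\to\N$ and an
epimorphism $\eps\colon pw\to\id_\N$ of module functors. Compare the condensations of \cite{GJF}, in
which $\eps$ is required to split.

Consider a 2-functor $\Gamma$ on the 2-category with the two objects $\N$ and $\N'$, covariant or
contravariant on module functors, with values in additive categories with cokernels and right exact
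functors. We call $\Gamma$ \emph{right exact} if on module transformations it is additive and
preserves cokernels. Examples are $\Rex_\A(-,\M)$ and composites of such 2-functors. A right exact
$\Gamma$ preserves the cokernel of \eqref{eq:cov}, so $\Gamma(w)$, $\Gamma(p)$ and $\Gamma(\eps)$ form
a covering of $\Gamma(\N)$ by $\Gamma(\N')$. Proposition \ref{prop:firm} therefore gives

\begin{cor}\label{cor:transfer}
Let $\N$ be covered by $\N'$, and let $\Gamma$, $\Gamma'$ be right exact 2-functors of the same
variance.\\[2pt]
(i) If $\Gamma(\N')$ is abelian, or finite, then so is $\Gamma(\N)$.\\[2pt]
(ii) A pseudonatural transformation $\Gamma\to\Gamma'$ that is an equivalence at $\N'$ is an
equivalence at $\N$.
\end{cor}

\section{Twisted centers in the absence of duals}

Let $\A$ be a finite monoidal category and put $\Ae=\A\bt\A^{\mathrm{rev}}$. An $\A$-bimodule $\M$
is both a left and a right $\Ae$-module, via
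\begin{equation}
(a\bt b)\act m=a\act m\ract b\qquad\text{and}\qquad m\ract(a\bt b)=b\act m\ract a\,.
\end{equation}
Its \emph{center} is $\Z(\M):=\Rex_{\Ae}(\A,\M)$. An object of $\Z(\M)$ is thus an object $m\in\M$
with coherent isomorphisms $a\act m\cong m\ract a$. A \emph{balanced functor} is a right exact functor
$F\colon\M\to\X$ with coherent isomorphisms $F(a\act m)\cong F(m\ract a)$. The right $\Ae$-action on
$\M$ makes $\Rex(\M,\X)$ a left $\Ae$-module, and the category of balanced functors is
\begin{equation}\label{eq:bal}
\Bal(\M,\X)=\Rex_{\Ae}\big(\A,\Rex(\M,\X)\big)\,.
\end{equation}
For a finite right module $\K$ and a finite left module $\N$, a \emph{relative Deligne product} is a
finite category $\K\bt_\A\N$ with a balanced functor from $\K\bt\N$ that induces equivalences
$\Rex(\K\bt_\A\N,\X)\simeq\Bal(\K\bt\N,\X)$ for all finite $\X$ \cite[Def.\,3.4]{FSS2}.

The twisted centers of \cite{FSS2} are categories of bimodule functors whose source is the regular
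bimodule with one action twisted by a power of the bidual. As there is now no bidual, we admit an
arbitrary source.

\begin{defn}
(i) A \emph{twisting} of $\A$ is a finite bimodule $\T$ together with a functor
$\tau\colon\T\to\Ae$ of right $\Ae$-modules and a lift of $\tau$ to the center of the left
$\Ae$-module $\Rex_{\Ae}(\T,\Ae)$.\\[2pt]
(ii) The \emph{$\T$-twisted center} of a finite bimodule $\M$ is the category
$\Z^\T(\M):=\Rex_{\Ae}(\T,\M)$ of bimodule functors. The \emph{induction functor} is
\begin{equation}
I\colon\ \M\to\Z^\T(\M)\,,\qquad I(m)=m\ract\tau(-)\,.
\end{equation}
The central structure of $\tau$ makes $I$ a balanced functor.
\end{defn}

The form of $I$ is no restriction. By the Yoneda lemma, any family of balanced functors
$I_\M\colon\M\to\Z^\T(\M)$ that is pseudonatural in $\M$ arises in this way, from
$\tau=I_{\Ae}(\one\bt\one)$.

There is a canonical candidate for a twisting. Regard $\Ae$ as a left module over itself, that is,
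as the bimodule $\A\bt\A$ with the outer actions. Its center
\begin{equation}
\cS:=\Z(\Ae)
\end{equation}
is a right $\Ae$-module through the inner actions. The forgetful functor $\cS\to\Ae$ is central,
because every object of $\cS$ is. If $\cS$ is finite, we call this the \emph{canonical twisting}.

\begin{defn}
An \emph{averaging pair} for $\A$ is an object $\omega\in\cS$ together with an epimorphism
$\eps\colon\mu(\omega)\to\one$ in $\Z(\A)$. Here $\mu\colon\Ae\to\A$ is the bimodule functor
$a\bt b\mapsto a\otimes b$.
\end{defn}

In other words, an averaging pair is a covering of the left $\Ae$-module $\A$ by $\Ae$ with $p=\mu$.
The module functor $w\colon\A\to\Ae$ is determined by $w(\one)=\omega$. The morphism
\begin{equation}
\omega\otimes\omega\cong w(\mu(\omega))\xrightarrow{\ w(\eps)\ }w(\one)=\omega
\end{equation}
makes $\omega$ a non-unital algebra in $\Ae$.

\begin{exa}\label{exa}
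(i) By \cite[Def.-Prop.\,1.3]{BJS}, the projective objects of $\A$ have left and right duals if and
only if $\mu$ has a right exact right adjoint $\mu^\ra$ whose canonical lax bimodule structure is
invertible. In this case $\omega=\mu^\ra(\one)$ and the counit form an averaging pair. The counit is
an epimorphism because $\one=\mu(\one\bt\one)$.\\[2pt]
(ii) Let $B$ be a finite-dimensional commutative algebra, $R\subseteq B$ a subalgebra, and
$\varphi\colon B\to R$ an $R$-linear surjection. Let $\A$ be the category of finite-dimensional
$B\otimes_RB$-modules, with tensor product $\otimes_B$. An object of $\Ae$ carries two outer and two
inner actions of $B$. On $\omega=B\otimes_RB\otimes_RB$ let both outer actions be on the first factor,
and the inner ones on the second and third factor. Then $a\act\omega$ and $\omega\ract a$ are both
$a\otimes_RB\otimes_RB$, so $\omega$ is central. We have $\mu(\omega)=B\otimes_RB$, with both actions
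on the first factor, and $\eps=\id\otimes\varphi$ is a central epimorphism onto $\one=B$.

Take $B=\Bbbk[t]/(t^3)$ and $R=\Bbbk\oplus\Bbbk t^2$, so that $B=R\oplus\Bbbk t$ as an $R$-module.
The only indecomposable projective is $P=B\otimes_RB$, of dimension $5$. The object $P\otimes_BP$ has
the direct summand $B\otimes_R\Bbbk t\otimes_RB$ of dimension $4$, so it is not projective. In a
cp-rigid category $\Hom(P\otimes P,-)\cong\Hom(P,-\otimes P^\vee)$ would be exact. Hence $\A$ has an
averaging pair but is not cp-rigid.
\end{exa}

\section{Duals from module functors}

Over a finite cp-rigid category, right exact adjoints of module functors are again module functors
\cite{BJS,DS}. We now derive this property from a hypothesis that does not involve duals.

\begin{lem}\label{lem:comma}
Let $H\colon\B\to\C$ be a right exact functor between abelian categories. If the category of triples
$(c,b,\,c\to Hb)$ is abelian, then $H$ is exact.
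\end{lem}

\begin{proof}
Cokernels of triples are computed componentwise. Let $\beta\colon b\to b'$ be a monomorphism, and let
$c\to Hb$ be the kernel of $H\beta$. Consider the morphisms of triples
\[
(0,b)\longrightarrow(c,b)\longrightarrow(0,b')
\]
given by $\id_b$ and $\beta$. The second one is a monomorphism. Indeed, a morphism to $(c,b)$ that it
kills has zero second component, and then also zero first component, as $c\to Hb$ is a monomorphism.
The composite is a monomorphism too, and both have the cokernel $(0,\coker\beta)$. In an abelian
category the first morphism must then be invertible, so $c=0$. Thus $H$ preserves monomorphisms.
\end{proof}

\begin{prop}\label{prop:adj}
Suppose that $\Rex_\A(\N,\M)$ is abelian for all finite left $\A$-modules $\N$ and $\M$. Then the
following holds in the 2-category of finite left modules, and in that of finite right modules.\\[2pt]
(i) Every exact module functor has a left adjoint.\\[2pt]
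(ii) Every module functor that preserves projectives has a right adjoint.
\end{prop}

\begin{proof}
By \eqref{eq:transp} the hypothesis also holds for right modules, and (ii) follows from (i) by
transposition. So let $R\colon\M\to\N$ be an exact functor of left modules. Define $\D$ to be the
category of diagrams
\begin{equation}
(x,y,y';\ \alpha\colon x\to Ry,\ \beta\colon y\to y')\qquad\text{with}\qquad R\beta\circ\alpha=0\,,
\end{equation}
where $x\in\N$ and $y,y'\in\M$. Let $\C\subseteq\D$ be the full subcategory on which $y'=0$. Since $R$
is exact, both categories are abelian, with componentwise kernels and cokernels. Let $R'$ be the left
adjoint of the functor underlying $R$, and let $P\in\N$ and $Q\in\M$ be projective generators. The
objects $(P,R'P,0)$, $(0,Q,Q)$ and $(0,0,Q)$ represent $\Hom(P,x)$, $\Hom(Q,y)$ and $\Hom(Q,y')$, so
their sum is a projective generator of $\D$. Likewise $(P,R'P,0)\oplus(0,Q,0)$ is one of $\C$. With
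the componentwise action, $\C$ and $\D$ are therefore finite $\A$-modules.

A module functor $\D\to\C$ is the same as a pair of module functors $F_1\colon\D\to\N$ and
$F_2\colon\D\to\M$ with a module transformation $F_1\to RF_2$. Thus $\Rex_\A(\D,\C)$ is the category
of triples for the right exact functor
\[
R\circ(-)\colon\ \Rex_\A(\D,\M)\to\Rex_\A(\D,\N)\,.
\]
All three functor categories are abelian, so $R\circ(-)$ is exact by Lemma \ref{lem:comma}.

Denote by $X$, $Y$, $Y'$ the three component functors on $\D$. They are module functors, and
$\alpha\colon X\to RY$ and $\beta\colon Y\to Y'$ are module transformations. Let
$\kappa\colon K\to Y$ be the kernel of $\beta$ in $\Rex_\A(\D,\M)$. Then $R\kappa$ is the kernel of
$R\beta$, so there is a module transformation $\alpha'\colon X\to RK$ with
$R\kappa\circ\alpha'=\alpha$.

Now consider the module functors
\[
j(x)=(x,0,0)\,,\qquad i(y)=(Ry,y,0;\ \alpha=\id)\,,\qquad h(y)=(0,y,y;\ \beta=\id)
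\]
with values in $\D$. They fit into an exact sequence $h\to i\xrightarrow{\,\pi\,}jR\to0$. We have
$\kappa h=0$, because $\beta h$ is the identity. Since $K$ is right exact, $\kappa i\colon Ki\to\id_\M$
factors as $c\circ K\pi$ with a module transformation $c\colon KjR\to\id_\M$. Put $L=Kj$ and
$u=\alpha'j\colon\id_\N\to RL$. As $X\pi$ is the identity, naturality of $\alpha'$ gives
$uR=RK\pi\circ\alpha'i$. Hence
\begin{equation}\label{eq:tri}
Rc\circ uR=R\kappa i\circ\alpha'i=\alpha i=\id_R\,.
\end{equation}

We conclude by an argument of Par\'e \cite[Sect.\,IV.1, Ex.\,4]{Ma}. By \eqref{eq:tri}, the maps
$f\mapsto c\circ Lf$ and $g\mapsto Rg\circ u$ exhibit $\Hom(x,Ry)$ as a retract of $\Hom(Lx,y)$. The
corresponding idempotent is precomposition with $\varrho=cL\circ Lu$. So $\varrho$ is an idempotent
endomorphism of the module functor $L$, and the summand of $L$ that it defines is left adjoint to $R$.
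The unit and counit are composites of $u$ and $c$ with the splitting morphisms, and thus are module
transformations.
\end{proof}

\begin{cor}\label{cor:duals}
Assume the hypothesis of Proposition \ref{prop:adj}, and let $x\in\A$. If both $-\otimes x$ and
$x\otimes-$ are exact, or if both preserve projectives, then $x$ has a left and a right dual.
\end{cor}

\begin{proof}
The endofunctors of the left module $\A$ are the functors $-\otimes y$, and an adjunction between two
of them is a duality in $\A$. Thus a left adjoint of $-\otimes x$ provides morphisms
$x\otimes y\to\one$ and $\one\to y\otimes x$ satisfying the zigzag identities, and a left adjoint of
the right module functor $x\otimes-$ provides a dual on the other side. For right adjoints the two
sides are exchanged.
\end{proof}

\section{The range of the module Eilenberg-Watts calculus}

We can now decide for which monoidal categories balanced functors are functors on a twisted center.

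\begin{thm}\label{thm:main}
For a finite monoidal category $\A$ the following are equivalent.
\begin{itemize}
\item[(a)] $\A$ has an averaging pair $(\omega,\eps)$.
\item[(b)] There is a twisting $(\T,\tau)$ such that for every finite bimodule $\M$ the category
$\Z^\T(\M)$ is finite, and for every finite $\X$ the functor
\[
\Rex(\Z^\T(\M),\X)\to\Bal(\M,\X)\,,\qquad G\mapsto G\circ I\,,
\]
is an equivalence.
\end{itemize}
If these conditions hold, then $\cS$ is finite, (b) holds for the canonical twisting, and we have the
following.\\[3pt]
(i) The functor $U\colon z\mapsto z(\omega)$ identifies $\Z^\cS(\M)$ with the category of firm right
$\omega$-modules in $\M$. There is a commuting triangle of equivalences
\begin{equation}\label{eq:triangle}
\begin{tikzcd}[column sep=0.5em]
\Bal(\M,\X)\ar[rr,"\Theta"]\ar[dr,"\Psi\circ\Theta"'] && \Rex(\Z^\cS(\M),\X)\\
&\overline{\Z^\cS(\M)}\bt\X\ar[ur,"\Phi"']&
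\end{tikzcd}
\end{equation}
in which $\Theta$ is quasi-inverse to $G\mapsto G\circ I$. Its value $\Theta(F)(z)$ is the coequalizer
of two morphisms
\begin{equation}\label{eq:Theta}
F(Uz\ract\omega)\rightrightarrows F(Uz)\,.
\end{equation}
One is induced by the action of $\omega$ on $Uz$. The other is the balancing
$F(Uz\ract\omega)\cong F(Uz\ract\mu(\omega))$ followed by $\eps$.\\[3pt]
(ii) Let $I^\ra$ be the right adjoint of $I$. For every balanced functor $F\colon\M\to\X$,
\begin{equation}\label{eq:end}
\big(\overline{I^\ra}\bt\id\big)\Big(\int_{z\in\Z^\cS(\M)}\overline z\bt\Theta(F)(z)\Big)
\ \cong\ \int_{m\in\M}\overline m\bt F(m)\,.
\end{equation}
(iii) We have $\Theta(I)\cong\id$. Thus $\overline{I^\ra}\bt\id$ maps $\int_z\overline z\bt z$ to
$\int_m\overline m\bt I(m)$.
\end{thm}

\begin{proof}
Assume (a), so that $\A$ is covered by $\Ae$. Let $\N$ range over these two left $\Ae$-modules, and put
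\[
\N^\vee=\Rex_{\Ae}(\N,\Ae)\,,\qquad \Gamma(\N)=\Rex_{\Ae}(\N^\vee,\M)\,.
\]
These are right exact 2-functors of $\N$. Their values at $\N=\Ae$ are $\Ae$ and $\M$, and their values
at $\N=\A$ are $\cS$ and $\Z^\cS(\M)$. By Corollary \ref{cor:transfer}(i) the latter two categories are
finite. The covering of $\Z^\cS(\M)$ by $\M$ consists of the functors $\Gamma(w)=U$ and
$\Gamma(\mu)=I$, and $UI$ is the non-unital monad $-\ract\omega$. So Proposition \ref{prop:firm}(i)
gives the first claim of (i).

For $n\in\N$ let $\ev_n\colon\N^\vee\to\Ae$ be the evaluation at $n$, and consider the functor
\begin{equation}\label{eq:nat}
\Rex(\Gamma(\N),\X)\longrightarrow\Rex_{\Ae}\big(\N,\Rex(\M,\X)\big)\,,\qquad
G\longmapsto\big(n\mapsto(m\mapsto G(m\ract\ev_n))\big)\,.
\end{equation}
Both sides are contravariant right exact 2-functors of $\N$. The functor \eqref{eq:nat} is
pseudonatural, because $\ev_{f(n)}=\ev_n\circ f^\vee$ for every module functor $f$. At $\N=\Ae$ it is
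the identity of $\Rex(\M,\X)$. At $\N=\A$ it is $G\mapsto G\circ I$, by \eqref{eq:bal}. Corollary
\ref{cor:transfer}(ii) now proves (b) for the canonical twisting.

A balanced functor $F$ corresponds to the firm module in $\Rex(\M,\X)$ whose action is
$F(-\ract\omega)\cong F(-\ract\mu(\omega))\to F$. Applying formula \eqref{eq:L}, with $V=(-)\circ U$,
to this module gives \eqref{eq:Theta}. Together with \eqref{eq:EW} this completes the proof of (i).
Since $\Hom(I(-),z)\cong\Hom(-,I^\ra z)$, the equivalences $\Phi$ intertwine the right exact functor
$\overline{I^\ra}\bt\id$ with $G\mapsto G\circ I$. Taking $G=\Theta(F)$ gives (ii), and the case $F=I$
is (iii).

Conversely, assume (b). First take $\M=\T$ and $\X=\vect$. The functor that forgets the balancing is
faithful, so $I^*\colon\Z^\T(\T)^*\to\T^*$ is faithful. Under \eqref{eq:EW} this functor is
$\overline{I^\ra}$. Hence $I^\ra$ is faithful, and the counit $I\circ I^\ra\to\id$ is an epimorphism.
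Evaluating it at the object $\id_\T$ of $\Z^\T(\T)$, we find an object $t\in\T$ and an epimorphism
$t\ract\tau(-)\to\id_\T$ of right $\Ae$-module functors. So $\T$ is covered by $\Ae$.

Now apply $\Rex_{\Ae}(-,\Ae)$ to this covering, and write $\T^\vee=\Z^\T(\Ae)$. We obtain functors of
left $\Ae$-modules
\[
\ev_t\colon\ \T^\vee\to\Ae\,,\qquad \tau^\vee\colon\ \Ae\to\T^\vee,\quad x\mapsto x\otimes\tau(-)\,,
\]
and an epimorphism $\tau^\vee\circ\ev_t\to\id$. The central object $\tau$ of $\T^\vee$ is a module
functor $\gamma\colon\A\to\T^\vee$ with $\gamma(\one)=\tau$, and $\gamma\circ\mu\cong\tau^\vee$.

Finally use (b) for $\M=\Ae$. Evaluation at the unit of $\Ae$ is an equivalence
\[
\Bal(\Ae,\vect)=\Rex_{\Ae}\big(\A,\Rex(\Ae,\vect)\big)\simeq\Rex(\A,\vect)\,,
\]
and it sends $G\circ I$ to $G\circ\gamma$. Thus $\gamma^*$ is an equivalence, and hence so is $\gamma$.
Transporting the epimorphism $\tau^\vee\circ\ev_t\to\id$ along $\gamma$ gives an epimorphism
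$\mu\circ\ev_t\circ\gamma\to\id_\A$ of bimodule functors. This is an averaging pair.
\end{proof}

\begin{rem}
Let $\A$ be a finite tensor category. By Example \ref{exa}(i) the theorem applies. The category
$\Z^\cS(\M)$ is then equivalent to the twisted center denoted by $\Z^4(\M)$ in \cite{FSS2}, since
both corepresent right exact balanced functors, and $I^\ra$ becomes the forgetful functor. Twisting
one action on $\M$ by powers of the bidual gives the other twists considered there. In this way
\eqref{eq:triangle} and \eqref{eq:end} specialize to the right exact form of
\cite[Thm.\,6.4]{FSS2}.
\end{rem}

The results of \cite{FSS2} on module functors and relative Deligne products extend as well.

\begin{cor}\label{cor:mod}
Suppose that $\A$ has an averaging pair. Let $\N$, $\M$ be finite left modules and $\K$ a finite right
module.\\[2pt]
(i) The relative Deligne product $\K\bt_\A\N$ exists and is given by $\Z^\cS(\K\bt\N)$.\\[2pt]
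(ii) The category $\Rex_\A(\N,\M)\simeq\Z(\N^*\bt\M)$ is finite.\\[2pt]
(iii) With $\N^\vee=\Rex_\A(\N,\A)$, the functor $f\bt m\mapsto f(-)\act m$ induces an equivalence
$\N^\vee\bt_\A\M\simeq\Rex_\A(\N,\M)$.
\end{cor}

\begin{proof}
Part (i) is a special case of the theorem. Module functors are the objects of the center of the
bimodule $\Rex(\N,\M)\simeq\N^*\bt\M$, so (ii) follows from Corollary \ref{cor:transfer}(i).

For (iii) we show that $\N$ is covered by $\A$. The covering of $\Rex_\A(\N,\M)$ by $\Rex(\N,\M)$
provides a right exact functor $V\colon F\mapsto\omega\act F$ from plain functors to module functors.
It commutes with postcomposition by module functors. Let $P$ be a projective generator of $\N$ and
$\varphi=\Hom(P,-)$. The epimorphism $\varphi(-)\otimes P\to\id_\N$ yields epimorphisms of module
functors
\[
(-\act P)\circ V\big(\varphi(-)\otimes\one\big)\cong V\big(\varphi(-)\otimes P\big)\to V(\id_\N)\to\id_\N\,.
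\]
So $\N$ is covered by $\A$. The functor in (iii) is pseudonatural in $\N$ and is an equivalence for
$\N=\A$. Both sides are right exact 2-functors of $\N$; for the left hand side this holds because
cokernels of balanced functors are computed objectwise. Now apply Corollary \ref{cor:transfer}(ii).
\end{proof}

Combining this with Corollary \ref{cor:duals}, we find that in two important cases even the weakest
consequence of the calculus implies the existence of duals.

\begin{thm}\label{thm:rigid}
Let $\A$ be a finite monoidal category. Suppose that its tensor product is exact in each variable
(respectively, that tensor products of projective objects are projective). Then the following are
equivalent.
\begin{itemize}
\item[(a)] The conditions of Theorem \ref{thm:main} hold.
\item[(b)] The relative Deligne product of any finite right and any finite left module exists.
\item[(c)] $\Rex_\A(\N,\M)$ is abelian for all finite left modules $\N$ and $\M$.
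\item[(d)] $\A$ is rigid (respectively, cp-rigid).
\end{itemize}
\end{thm}

\begin{proof}
Corollary \ref{cor:mod}(i) shows that (a) implies (b). If (b) holds, then
\[
\Rex_\A(\N,\M)\simeq\Rex_\A(\N,\M^{**})\simeq\Bal(\M^*\bt\N,\vect)\simeq(\M^*\bt_\A\N)^*
\]
is finite, which gives (c). Corollary \ref{cor:duals} shows that (c) implies (d), and Example
\ref{exa}(i) that (d) implies (a).
\end{proof}

For instance, let $H$ be a finite-dimensional bialgebra. The category of finite-dimensional
$H$-modules is rigid exactly when $H$ has an antipode \cite[Ch.\,5]{EGNO}. So relative Deligne products
of finite modules over this category always exist if and only if $H$ is a Hopf algebra. Similarly, a
finite semisimple monoidal category admits all these products if and only if it is rigid.

Example \ref{exa}(ii) shows that the assumption on the tensor product cannot be omitted from Theorem
\ref{thm:rigid}. Up to Morita equivalence, however, the conclusion holds much more generally. We call a
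finite left module $\M$ an \emph{exact faithful action} if the functor $\A\to\Rex(\M,\M)$ is exact and
faithful. Such an action exists whenever $\A$ has an exact faithful monoidal functor to the bimodules
over a finite-dimensional algebra. This includes the categories of modules over finite-dimensional
bialgebroids, and Example \ref{exa}(ii).

\begin{prop}\label{prop:morita}
Suppose that $\A$ has an averaging pair and an exact faithful action $\M$. Then $\E=\Rex_\A(\M,\M)$,
with product $f\otimes g=g\circ f$, is a finite cp-rigid category, and $\M$ is a Morita equivalence
between $\A$ and $\E$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:mod}(ii), $\E$ is finite and Proposition \ref{prop:adj} applies. Let $P$ be a
projective generator of $\M$. The module functor $p=-\act P\colon\A\to\M$ is exact and faithful. So it
has a left adjoint module functor $q$, and the counit $qp\to\id_\A$ is an epimorphism. In particular
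$\A$ is covered by $\M$.

The functor $\M^\vee\to\A$, $f\mapsto f(P)$, is precomposition with $p$. Its right adjoint is
precomposition with $q$, which is right exact. Hence $f(P)$ is projective whenever $f$ is. It follows
that the bimodule functor
\[
\ev\colon\ \M\bt\M^\vee\to\A\,,\qquad m\bt f\mapsto f(m)\,,
\]
preserves projectives. Apply Proposition \ref{prop:adj}(ii) to the left and to the right action. It
shows that the right adjoint of $\ev$ is right exact and that both of its canonical lax module
structures are invertible. Thus $\ev$ has a right adjoint as a bimodule functor.

By Corollary \ref{cor:mod}(iii) we have $\E\simeq\M^\vee\bt_\A\M$, and the product of $\E$ becomes
\[
\id\bt_\A\ev\bt_\A\id\colon\quad \M^\vee\bt_\A(\M\bt\M^\vee)\bt_\A\M\to\M^\vee\bt_\A\A\bt_\A\M\,.
\]
The adjunction for $\ev$ induces a right exact right adjoint of this functor. It involves only the
middle factor, so it is an adjunction of $\E$-bimodule functors. By the criterion quoted in Example
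\ref{exa}(i), $\E$ is cp-rigid. In particular relative Deligne products over $\E$ exist.

Finally, composition defines a functor $\Rex_\A(\N,\M)\bt_\E\Rex_\A(\M,\A)\to\Rex_\A(\N,\A)$ that is
pseudonatural in $\N$ and is an equivalence for $\N=\M$. By Corollary \ref{cor:transfer}(ii) it is an
equivalence for $\N=\A$ as well. So $\M\bt_\E\M^\vee\simeq\A$, and $\M^\vee$ is inverse to $\M$.
\end{proof}

\begin{rem}\label{rem:open}
Theorem \ref{thm:main} holds for all finite monoidal categories, while the two refinements above need
further assumptions. We do not know whether, for arbitrary $\A$, the existence of all relative Deligne
products already implies that of an averaging pair. Nor do we know whether every $\A$ with an averaging
pair has an exact faithful action, which would make it Morita equivalent to a finite cp-rigid category.
\end{rem}

\section{Beyond finite categories}

We finally pass to the setting of \cite{BJS}. Categories are now locally presentable, functors and
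actions preserve colimits, and $\bt$ is the Deligne-Kelly product. Let $\A$ be a monoidal category with
enough compact projectives. Averaging pairs and coverings are defined as before, with no finiteness
condition on $\omega$.

We use two known facts. First, $\A$ is 2-dualizable in the Morita 3-category if and only if it is
dualizable both as a linear category and as an $\Ae$-module; this is the case $n=1$ of
\cite[Thm.\,A]{SSS}. Second, a category with enough compact projectives is dualizable as a linear
category \cite{BCJ}. Thus $\A$ is 2-dualizable if and only if the canonical functor
\begin{equation}\label{eq:can}
\cS\bt_{\Ae}\M\longrightarrow\Z(\M)
\end{equation}
is an equivalence for every left $\Ae$-module $\M$.

\begin{thm}\label{thm:inf}
Let $\A$ be a monoidal category with enough compact projectives.\\[2pt]
(i) $\A$ is 2-dualizable if and only if it has an averaging pair.\\[2pt]
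(ii) $\A$ is cp-rigid if and only if it is 2-dualizable and its compact projectives are closed under
the tensor product.\\[2pt]
(iii) If $\A$ is the ind-completion of a finite monoidal category $\A_0$ with exact tensor product, then
$\A$ is 2-dualizable if and only if $\A_0$ is rigid.
\end{thm}

\begin{proof}
(i) The proofs of Section 2 apply in the present setting, because $\A$ is abelian and Proposition
\ref{prop:firm}(iii) needs only cokernels. The functor \eqref{eq:can} is the value at $\N=\A$ of a
pseudonatural transformation from $\N^\vee\bt_{\Ae}\M$ to the category of module functors $\N\to\M$. This
transformation is an equivalence at $\N=\Ae$. If $\A$ has an averaging pair, then \eqref{eq:can} is an
equivalence by Corollary \ref{cor:transfer}(ii).

Conversely, suppose that \eqref{eq:can} is an equivalence for $\M=\A$. It maps $s\bt a$ to
$\mu(s\ract(a\bt\one))$. Letting $s$ and $a$ run through generating sets, we see that $\Z(\A)$ is
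generated under colimits by a set of objects $\mu(s_i)$ with $s_i\in\cS$. The morphisms
$\mu(s_i)\to\one$ in $\Z(\A)$ are then jointly epimorphic. Their direct sum is an averaging pair.

For (ii) and (iii) we note that a cp-rigid category is 2-dualizable \cite[Thm.\,5.16]{BJS}. Its compact
projectives are closed under the tensor product, since $\Hom(P\otimes Q,-)\cong\Hom(P,-\otimes Q^\vee)$
preserves colimits. It remains to prove the converse implications, so let $\A$ be 2-dualizable.

Let $\N$ and $\M$ be modules with enough compact projectives. The colimit preserving functors $\N\to\M$
form an abelian category. By (i) it covers the category of module functors, which is therefore abelian
by Proposition \ref{prop:firm}(ii). Let $R\colon\M\to\N$ be an exact module functor whose underlying
functor has a left adjoint $R'$. The categories $\C$ and $\D$ in the proof of Proposition \ref{prop:adj}
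again have enough compact projectives, namely the objects listed there, with $P$ and $Q$ running
through the compact projectives. The rest of that proof is unchanged. So $R$ has a left adjoint as a
module functor, and the same holds for right modules.

In (iii), for $x\in\A_0$ the functors $-\otimes x$ and $x\otimes-$ are exact, and they have left adjoints
that are extended from $\A_0$. As in Corollary \ref{cor:duals}, $x$ has both duals. These are the values
of the left adjoints at $\one$, so they lie in $\A_0$.

In (ii), let $Q$ be compact projective. The dual category $\A^*$ is the category of functors from the
compact projectives of $\A$ to vector spaces. The transpose of $-\otimes Q$ is restriction along an
endofunctor of the category of compact projectives, so it is exact and has a left adjoint. Hence it has
a left adjoint as a module functor. Transposing back, $-\otimes Q$ has a right adjoint as a module
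functor. The same applies to $Q\otimes-$, and thus $Q$ has both duals.
\end{proof}

In particular, the presheaves on a small linear monoidal category, with Day convolution, form a
2-dualizable category exactly when every representable presheaf has a left and a right dual. For example,
the category of vector spaces graded by a monoid is 2-dualizable if and only if the monoid is a group.

\begin{thebibliography}{FSS2}

\bibitem[BG]{BG} G.\ B\"ohm and J.\ G\'omez-Torrecillas, {\em Firm Frobenius monads and firm Frobenius
algebras}, arXiv:1304.6541.

\bibitem[BCJ]{BCJ} M.\ Brandenburg, A.\ Chirvasitu and T.\ Johnson-Freyd, {\em Reflexivity and
dualizability in categorified linear algebra}, Theory Appl.\ Categ.\ 30 (2015).

\bibitem[BJS]{BJS} A.\ Brochier, D.\ Jordan and N.\ Snyder, {\em On dualizability of braided tensor
categories}, Compos.\ Math.\ 157 (2021), arXiv:1804.07538.

\bibitem[DS]{DS} T.D.\ D\'ecoppet and M.\ Stroi\'nski, {\em Finite pre-tensor categories that are Morita
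equivalent to finite tensor categories}, arXiv:2604.10753.

\bibitem[DSPS]{DSPS} C.L.\ Douglas, C.\ Schommer-Pries and N.\ Snyder, {\em The balanced tensor product
of module categories}, Kyoto J.\ Math.\ 59 (2019), arXiv:1406.4204.

\bibitem[EGNO]{EGNO} P.\ Etingof, S.\ Gelaki, D.\ Nikshych and V.\ Ostrik, {\em Tensor Categories}
(American Mathematical Society, Providence 2015).

\bibitem[ENO]{ENO} P.\ Etingof, D.\ Nikshych and V.\ Ostrik, {\em Fusion categories and homotopy theory},
Quantum Topology 1 (2010), arXiv:0909.3140.

\bibitem[FT]{FT} D.S.\ Freed and C.\ Teleman, {\em Gapped boundary theories in three dimensions},
Commun.\ Math.\ Phys.\ 388 (2021), arXiv:2006.10200.

\bibitem[FSS1]{FSS1} J.\ Fuchs, G.\ Schaumann and C.\ Schweigert, {\em Eilenberg-Watts calculus for finite
categories and a bimodule Radford $S^4$ theorem}, Trans.\ Amer.\ Math.\ Soc.\ 373 (2020).

\bibitem[FSS2]{FSS2} J.\ Fuchs, G.\ Schaumann and C.\ Schweigert, {\em Module Eilenberg-Watts calculus},
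preprint ZMP-HH/20-6 (March 2020).

\bibitem[GJF]{GJF} D.\ Gaiotto and T.\ Johnson-Freyd, {\em Condensations in higher categories},
arXiv:1905.09566.

\bibitem[Ma]{Ma} S.\ Mac Lane, {\em Categories for the Working Mathematician}, 2nd ed.\ (Springer, New York
1998).

\bibitem[Qu]{Qu} D.\ Quillen, {\em Module theory over nonunital rings}, unpublished notes (1996).

\bibitem[SSS]{SSS} C.I.\ Scheimbauer, P.\ Steffens and W.\ Stewart, {\em On dualizability and invertibility
in the higher Morita category}, arXiv:2607.16953.

\bibitem[Sh]{Sh} K.\ Shimizu, {\em On unimodular finite tensor categories}, Int.\ Math.\ Res.\ Notices
(2017).

\end{thebibliography}

\end{document}
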